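\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\RP}{{\mathbb{R}\mathrm{P}}}
\newcommand{\maps}{{\mathcal{B}}}
\newcommand{\zeros}{{\mathcal{Z}}}
\newcommand{\moduli}{{\mathcal{M}}}
\newcommand{\abs}[1]{{\left\lvert #1\right\rvert}}
\newcommand{\restricted}[2]{{\left.{#1}\right|_{#2}}}
\newcommand{\lcan}{{\lambda_{\mathrm{can}}}}
\newcommand{\ocan}{{\omega_{\mathrm{can}}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
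\newtheorem*{WSconjecture}{Weinstein conjecture}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Legendrian open books and disks of small area]{The Weinstein
  conjecture for Legendrian open books via disks of small area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Niederkrüger and Rechtman proved that a closed contact manifold has
  a closed contractible Reeb orbit if it contains a Legendrian open
  book that is homologically non-trivial or has boundary.  We give a
  simpler proof.  The open book is lifted to a Lagrangian submanifold
  of the symplectization, on which the relevant holomorphic disks all
  have the same, arbitrarily small, area.  The monotonicity lemma then
  replaces the contact normal forms, convexity and intersection theory
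  used before.  We also treat covered open books, where one hypothesis
  has to be corrected.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A contact form $\alpha$ on a contact $(2n+1)$--manifold $(M,\xi)$
determines its Reeb field $R_\alpha$ through the conditions
\begin{equation*}
  \iota_{R_\alpha}d\alpha = 0 \quad\text{ and }\quad
  \alpha(R_\alpha) = 1 \;.
\end{equation*}

\begin{WSconjecture}
  On a closed manifold, every Reeb field has a periodic orbit.
\end{WSconjecture}

Hofer \cite{Hofer} discovered that a finite energy plane in the
symplectization forces a contractible periodic orbit.  In dimension
three he produced such planes by trying to fill an overtwisted disk or
an essential sphere with a Bishop family of holomorphic disks.  Albers
and Hofer \cite{AlbersHofer} carried the overtwisted case over to the
plastikstufe of \cite{Plastikstufe}.  Niederkrüger and Rechtman
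\cite{NR} then generalized both cases, using $(n+1)$--dimensional
submanifolds $N$ on which $\xi$ cuts out an open book: if there is no
closed contractible Reeb orbit, then $N$ has no boundary and is
null-homologous modulo~$2$.  For later work on fillings and cobordisms
see \cite{MNW, Lectures, SSZ}, and for connected sums see \cite{GZ}.

The aim of this article is a simpler proof of the theorem of
Niederkrüger and Rechtman.  In \cite{NR}, as in \cite{AlbersHofer,
  Lectures}, the disks are attached to $N$ itself.  This boundary
condition is singular along the binding and along $\partial N$, and
much of the work goes into these two places.  The binding needs a
contact normal form, a plurisubharmonic model and an intersection
argument \cite[Section~3]{Plastikstufe}.  The boundary needs a second
model \cite[Section~5.3]{NP}.  Both have to respect the convexity of
$\{0\}\times M$, which is what controls the boundaries of the disks.

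We change the boundary condition.  If $\theta$ is the fibration of the
open book, then $\restricted{\alpha}{TN} = f\,d\theta$ for a function
$f\ge 0$, and
\begin{equation*}
  L = \bigl\{(t,x)\in\R\times N \bigm|\, e^t f(x) = \epsilon\bigr\}
\end{equation*}
is a smooth Lagrangian submanifold of the symplectization.  The
singularities have moved to $t=+\infty$, and every disk whose boundary
runs once around the open book has area exactly $2\pi\epsilon$.  This
has three consequences.
\begin{itemize}
\item [(a)] Convexity plays no role, and the almost complex structure
  only has to be tame.  Tameness is an open condition, so ordinary
  tubular neighborhoods take the place of the normal forms.
\item [(b)] We may choose $\epsilon$ \emph{after} the almost complex
  structure.  One monotonicity argument then finds all disks near the
  binding and shows that there are none near $\partial N$.
\item [(c)] No disk shrinks to a point, and a bubble at the boundary
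  would use up the whole area.  Fixing the center of mass of the area
  rules this out.
\end{itemize}
Besides monotonicity, we quote only basic elliptic theory and Hofer's
theorem on planes, both of which the earlier proofs also use.  We do
not need Gromov or SFT compactness, removal of singularities,
somewhere injectivity or generic almost complex structures.  The two
parts of the theorem come out of a single argument.

The proof extends to the covered open books of \cite{NR}, under the
hypothesis that the argument given there actually uses.  For $k$--fold
covered open books with $k$ prime, this is equivalent to the printed
hypothesis.  Example~\ref{expl: counterexample} shows that the printed
one is too weak for $k=4$.

\subsection*{Acknowledgments}

The overall strategy is Hofer's, and the idea of sweeping out a
null-homology of $N$ by disks is taken from \cite{NR}.  Our product
charts and standard disks are stripped-down versions of the model and
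the Bishop family in \cite{Plastikstufe}.  Lagrangian lifts of
submanifolds with a regular Legendrian foliation were used by
Eliashberg, Hofer and Salamon \cite{EHS}; see \cite{Mueller} for disks
attached to such lifts.  Confining curves by monotonicity is a
standard technique \cite{Sikorav}, as is the finite dimensional
perturbation in Proposition~\ref{prop: perturbation}.  The
normalization by the center of mass is borrowed from Hersch
\cite{Hersch}.

\section{The main criteria}

Let $N$ be a compact $(n+1)$--dimensional submanifold of a contact
$(2n+1)$--manifold $(M,\xi)$.  A point $x\in N$ is \textbf{singular}
if $T_xN\subset\xi_x$.  We regard $\S^1$ as the boundary of the closed
unit disk $\D^2\subset\C$.

\begin{definition}
  Suppose we are given a closed codimension~$2$ submanifold $B\subset
  N\setminus\partial N$, the \textbf{binding}, with a tubular
  neighborhood $B\times\C$, and a submersion $\theta\colon N\setminus
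  B\to\S^1$ that is the angular coordinate of $\C$ on this
  neighborhood.  Suppose also that the singular set is $B\cup\partial
  N$, and that $\xi\cap TN=\ker d\theta$ at all other points.
  \begin{itemize}
  \item [(i)] If $\partial N=\emptyset$, we speak of a
    \textbf{Legendrian open book}.
  \item [(ii)] If $\partial N\cong\S^1\times P$ is non-empty and
    $\restricted{\theta}{\partial N}$ is the first projection, we
    speak of a \textbf{Legendrian open book with boundary}.
  \end{itemize}
\end{definition}

\begin{remark}
  It is understood, as it is tacitly in \cite{NR}, that every
  component of $N$ meets the binding.  Otherwise the torus $\{z=0\}$
  in $(\T^3,\cos z\,dx+\sin z\,dy)$ would contradict the theorem
  below.  Closed Reeb orbits are allowed to be multiply covered.
\end{remark}

\begin{theorem}[Niederkrüger--Rechtman]\label{thm: proper}
  Let $N$ be a compact submanifold of a closed contact manifold
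  $(M,\xi)$.
  \begin{itemize}
  \item [(i)] If $N$ carries a Legendrian open book, and some contact
    form for $\xi$ has no closed contractible Reeb orbit, then $[N]=0$
    in $H_{n+1}(M,\Z_2)$.
  \item [(ii)] If $N$ carries a Legendrian open book with boundary,
    then each contact form for $\xi$ has a closed contractible Reeb
    orbit.
  \end{itemize}
\end{theorem}

Given a contact form $\alpha$, put $\lambda=e^t\alpha$ and
$\omega=d\lambda$ on $\R\times M$.  Fix a $t$--invariant almost
complex structure $J_\alpha$ that sends $\partial_t$ to $R_\alpha$ and
restricts to a $d\alpha$--compatible structure on $\xi$.  The
\emph{area} of a curve is the integral of the symplectic form over it.
We will use the following three classical facts.

\begin{itemize}
\item [\textbf{(M)}] \emph{Monotonicity} \cite[Propositions~4.3.1
  and~4.7.2]{Sikorav}.  Let $X$ be a symplectic manifold with a tame
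  almost complex structure, $Y\subset X$ a properly embedded
  Lagrangian (possibly empty), and $K\subset X$ a compact set.  There
  is an $\hbar>0$ such that every proper holomorphic map $(S,\partial
  S)\to(X,Y)$ from a connected Riemann surface that meets $K$ and has
  area less than $\hbar$ is constant.  (The cited estimates are
  applied in balls of a fixed small radius near $K$, so $X$ may be
  open.)

\item [\textbf{(E)}] \emph{Elliptic theory} \cite[Theorems~B.4.1,
  B.4.2 and~C.1.10]{MS}.  Holomorphic $W^{1,4}$--maps with Lagrangian
  boundary condition are smooth.  A sequence of such maps whose values
  and gradients are locally uniformly bounded has a
  $C^\infty_{\mathrm{loc}}$--convergent subsequence.  On the disk,
  linear Cauchy--Riemann operators with totally real boundary
  condition are Fredholm.  In complex rank one and for Maslov index
  $\mu\ge0$ they are onto, with kernel of dimension $\mu+1$.

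\item [\textbf{(H)}] \emph{Hofer's theorem} \cite[Theorem~31]{Hofer},
  which holds in all dimensions (compare \cite{AlbersHofer}).  Let $M$
  be closed, and let $v\colon\C\to\R\times M$ be a non-constant
  $J_\alpha$--holomorphic map with $\sup_\chi\int
  v^*d(\chi(t)\,\alpha)<\infty$, where $\chi$ runs over the smooth
  non-decreasing functions $\R\to[0,1]$.  Then $\alpha$ has a closed
  contractible Reeb orbit.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: proper}]
  Let $\alpha$ be a contact form without closed contractible Reeb
  orbits, and let $N$ carry a Legendrian open book with or without
  boundary.  We may treat each component separately, so let $N$ be
  connected.  We will show that $\partial N=\emptyset$ and $[N]=0$,
  which proves both parts.

  \medskip

  \textbf{Step 1. The Lagrangian.}  Write $d\theta$ for the pull-back
  of the angular form of $\S^1$.  On $N\setminus B$ we have
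  $\restricted{\alpha}{TN}=f\,d\theta$ for a smooth function $f$ with
  zero set $\partial N$.  Since $N\setminus(B\cup\partial N)$ is
  connected, we can assume $f\ge0$, after conjugating $\theta$ if
  necessary.

  On $B\times\C$, with coordinate $x+iy$ on the second factor,
  $\restricted{\alpha}{TN}=a\,dx+b\,dy$ for smooth functions
  satisfying $xa+yb=0$.  Thus $b$ vanishes on $\{x=0\}$, so that
  $b=xh$ and $a=-yh$ with $h$ smooth.  In other words
  $f=(x^2+y^2)\,h$, which extends by zero over $B$.  At a singular
  point, $TN$ is an $(n+1)$--dimensional subspace of $\xi$, hence
  $\restricted{d\alpha}{TN}\ne0$.  This form equals $2h\,dx\wedge dy$
  along $B$ and $df\wedge d\theta$ along $\partial N$.  Therefore
  \begin{equation}\label{eq: nondegenerate}
    h>0 \text{ along } B \quad\text{ and }\quad
    df\ne0 \text{ along } \partial N \;.
  \end{equation}

  Define $F=e^tf$ on $\R\times N$, so that $\lambda$ restricts to
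  $F\,d\theta$.  For $\epsilon>0$, the level set $L=\{F=\epsilon\}$ is
  the graph of $t=\log(\epsilon/f)$ over $N\setminus(B\cup\partial
  N)$.  It is properly embedded, and $L\cap\{t\le0\}$ is compact.  It
  is Lagrangian because
  \begin{equation}\label{eq: action}
    \restricted{\lambda}{TL}=\epsilon\,d\theta \;.
  \end{equation}
  The \emph{degree} of a disk $u\colon(\D^2,\S^1)\to(\R\times M,L)$
  will mean the degree of $\theta\circ\restricted{u}{\S^1}$.  By
  Stokes' theorem, disks of degree one have area $2\pi\epsilon$.

  \medskip

  \textbf{Step 2. Disks near the singular set.}  We handle the binding
  and the boundary (if there is one) together, using the notation
  \begin{align*}
    &\text{near $B$:} & Q&=B\;, & \Gamma&=\{0\}\;, &
    w&=\sqrt{2F}\,\theta=\sqrt{2e^th}\,(x+iy)\;,\\
    &\text{near $\partial N$:} & Q&=P\;, & \Gamma&=\S^1\;, &
    w&=\sqrt{1+2F}\,\theta\;.
  \end{align*}
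  Let $q$ be the projection onto $Q$ of the tubular neighborhood of
  $B$, or of a collar of $\partial N$.  By \eqref{eq: nondegenerate},
  $(w,t,q)$ are coordinates on $\R\times N$ near $[-3,3]\times B$ and
  near $[-3,3]\times\partial N$, with $\abs{w}\ge1$ in the second
  case.  They identify each of these two compact sets with its
  \emph{core} $\Gamma\times[-3,3]\times Q$.  The restriction $dF\wedge
  d\theta$ of $\omega$ becomes the standard area form $\omega_0$ of
  the $w$--plane.

  Along the core, the directions of $\R\times Q$ thus form a
  Lagrangian subbundle of the $\omega$--orthogonal complement of the
  $w$--planes.  Pick a complementary Lagrangian subbundle; $\omega$
  identifies it with $T^*(\R\times Q)$.  Prolong $N$ and the
  coordinates smoothly a little beyond $\partial N$, and take a
  tubular neighborhood of the prolonged $\R\times N$ whose fibers
  along the core are tangent to this subbundle.  This extends
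  $(w,t,q)$ to a chart of $\R\times M$ around the core, with values in
  $\C\times T^*(\R\times Q)$, such that $\omega=\omega_0\oplus\ocan$
  \emph{at the points of the core}.

  Choose an $\ocan$--compatible almost complex structure $J_Q$ on
  $T^*(\R\times Q)$, and put
  \begin{equation*}
    U=\Sigma\times V \;,
  \end{equation*}
  where $\Sigma\subset\C$ is the open $\delta$--neighborhood of
  $\Gamma$, and $V$ consists of the covectors of length less than
  $\delta$ over $(-2,2)\times Q$, for some metric.  Fix $\delta<1$ so
  small that $\overline U$ lies in the chart, that $\omega$ tames
  $i\oplus J_Q$ on $\overline U$, and that the sets $\overline U$ for
  $B$ and for $\partial N$ are disjoint.  The tame complex structures
  on a symplectic vector space form a contractible set.  Hence there
  is an $\omega$--tame $J$ on $\R\times M$ that equals $i\oplus J_Q$
  on each $\overline U$ and $J_\alpha$ outside a compact set.

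  None of these choices involves $\epsilon$.  For small $\epsilon$,
  the sets $U$ cover $L\cap\{\abs{t}\le1\}$, and $L\cap U$ is the
  product of a circle $\{\abs{w}=r\}$ with the zero section of $V$.
  Here $r=\sqrt{2\epsilon}$ near $B$, and $r=\sqrt{1+2\epsilon}$ near
  $\partial N$.

  \begin{proposition}\label{prop: small disks}
    If $\epsilon$ is small enough, every $J$--holomorphic disk
    $u\colon(\D^2,\S^1)\to(\R\times M,L)$ of degree one has the
    following properties.
    \begin{itemize}
    \item [(a)] If $u(\S^1)$ meets $\{\abs{t}\le1\}$, then $u$ lies in
      the chart at the binding, and $u=(r\phi,p)$ for some
      $\phi\in\Aut(\D^2)$ and some point $p\in[-1,1]\times B$ of the
      zero section.
    \item [(b)] If $u(\S^1)\subset\{t\le0\}$, then
      $u(\D^2)\subset\{t<1\}$.
    \end{itemize}
  \end{proposition}

  \begin{proof}
    We apply (M) to components of open subsets of $\D^2$, with data
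    $X,Y,K$ that do not depend on $\epsilon$.  Note that if a proper
    map on such a component is constant, then the component is
    compact, and so it is all of $\D^2$.

    (a) Fix $\epsilon_0>0$ such that the closed set
    $\{F\le\epsilon_0\}\subset\R\times N$ misses
    $K=\partial\Sigma\times\overline V$.  Let $X$ be the complement of
    this closed set in $\R\times M$, and $Y=\emptyset$.  For
    $\epsilon\le\epsilon_0$, the set $u^{-1}(X)$ does not meet $\S^1$,
    and $u$ maps it properly to $X$.  By (M), $u$ avoids
    $\partial\Sigma\times\overline V$ once $\epsilon$ is small.

    It follows that the $V$--component $v\colon u^{-1}(U)\to V$ of $u$
    is proper.  It is $J_Q$--holomorphic, and it maps boundary points
    to the zero section.  Since $\omega$ tames $J$ on the compact set
    $\overline U$, the $\ocan$--area of $v$ is at most $C\epsilon$,
    with $C$ independent of $u$ and $\epsilon$.  For one of the two
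    charts, $v$ meets $[-1,1]\times Q$ by assumption.  Apply (M) with
    $X=V$, the zero section as $Y$, and $K=[-1,1]\times Q$.  For small
    $\epsilon$ we find that $v$ is equal to a constant $p\in K$ on a
    component of $u^{-1}(U)$, which is then all of $\D^2$.

    Now $w\circ u\colon\D^2\to\Sigma$ is a holomorphic function that
    maps $\S^1$ to $\{\abs{w}=r\}$ with degree one.  Hence it is
    $r\phi$ for some $\phi\in\Aut(\D^2)$.  In particular $0\in\Sigma$,
    which excludes the chart at $\partial N$.

    (b) Apply (M) with $X=(0,\infty)\times M$, $Y=\emptyset$ and
    $K=\{1\}\times M$.
  \end{proof}

  \textbf{Step 3. The moduli space.}  Fix such an $\epsilon$.  Let
  $\maps$ be the Banach manifold of all $W^{1,4}$--maps
  $u\colon(\D^2,\S^1)\to(\R\times M,L)$ of degree one with
  $\theta(u(1))=1$.  On $\maps$ consider
  \begin{equation*}
    \sigma(u)=\Bigl(\bar\partial_Ju,\ \int_{\D^2}z\;u^*\omega\Bigr)
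    \quad\text{ and }\quad
    \tau(u)=\max_{\S^1}\,t\circ u \;,
  \end{equation*}
  where $z$ is the coordinate on $\D^2$.  The function $\tau$ is
  continuous, and $\sigma$ is a smooth Fredholm section of the sum of
  the usual bundle of $(0,1)$--forms of class $L^4$ and the trivial
  bundle $\C$.

  For a disk $u=(r\phi,p)$ as in Proposition~\ref{prop: small disks},
  a change of variables and the mean value property give
  \begin{equation*}
    \int_{\D^2}z\;u^*\omega=r^2\int_{\D^2}\phi^{-1}\,\omega_0
    =\pi r^2\,\phi^{-1}(0) \;,
    \quad\text{ while }\quad \theta(u(1))=\phi(1) \;.
  \end{equation*}
  The map $\phi\mapsto\bigl(\phi^{-1}(0),\phi(1)\bigr)$ is a
  diffeomorphism from $\Aut(\D^2)$ to $\{\abs{z}<1\}\times\S^1$.  So
  the zeros of $\sigma$ with $\abs{\tau}\le1$ are precisely the
  \emph{standard disks}
  \begin{equation*}
    u_p(z)=(rz,p)\;,\qquad p\in[-1,1]\times B \;,
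  \end{equation*}
  and $\tau(u_p)$ is the $t$--coordinate of $p$.

  These zeros are transverse.  Indeed, the linearization of
  $\bar\partial_J$ at $u_p$ splits into rank one operators, one of
  Maslov index $2$ and $n$ of Maslov index $0$.  By (E) it is onto
  with kernel of dimension $n+3$, so the kernel consists of the
  variations of $\phi$ and $p$.  We have just seen that the three real
  normalizing conditions restrict to coordinates on $\Aut(\D^2)$.

  \begin{proposition}\label{prop: compact}
    The set $\zeros=\{u\in\maps \mid \sigma(u)=0,\ \tau(u)\le0\}$ is
    compact.
  \end{proposition}

  \begin{proof}
    Let $(u_j)$ be a sequence in $\zeros$.  The boundaries lie in the
    compact set $L\cap\{t\le0\}$, and the images lie in $\{t<1\}$.
    Using a $t$--invariant metric, let
    $R_j=\max\abs{du_j}=\abs{du_j(z_j)}$.  If $(R_j)$ has a bounded
    subsequence, we are done by (E).  Passing to subsequences freely,
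    assume then that $R_j\to\infty$ and $z_j\to z_\infty$.

    Identify $\D^2$, minus a boundary point other than $z_\infty$,
    conformally with the upper half-plane, and in this coordinate set
    $v_j(\zeta)=u_j(z_j+\zeta/R_j)$.  The gradients of the $v_j$ are
    locally uniformly bounded, and bounded away from zero at
    $\zeta=0$.  Their domains converge to $\C$ or to a half-plane, the
    latter only if $z_\infty\in\S^1$.  Put $t_j=t(u_j(z_j))$.

    \emph{Case 1: $t_j\to-\infty$.}  As $t$ is bounded below on $L$,
    the domains converge to $\C$.  After translation by $-t_j$ in
    $\R\times M$, the $v_j$ converge to a non-constant
    $J_\alpha$--holomorphic plane $v$.  Choose a common regular value
    $c$ of the functions $t\circ u_j$, so negative that $\{t\le c\}$
    misses $L$ and that $J=J_\alpha$ there.  For $\chi$ as in (H), the
    form $u_j^*d(\chi\alpha)$ is non-negative on $S_j=\{t\circ u_j\le
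    c\}$, and by Stokes' theorem
    \begin{equation*}
      \int_{S_j}u_j^*d(\chi\alpha)
      =\chi(c)\,e^{-c}\int_{S_j}u_j^*\omega
      \le 2\pi\epsilon\,e^{-c} \;.
    \end{equation*}
    The family of functions $\chi$ is invariant under translation, so
    the bound passes to $v$.  By (H) there is a closed contractible
    Reeb orbit, contrary to our assumption.

    \emph{Case 2: $(t_j)$ is bounded.}  The $v_j$ converge to a
    non-constant $J$--holomorphic map $v$ into $\{t\le1\}$, of area
    $A\in(0,2\pi\epsilon]$.  It is defined on $\C$ or, after a shift,
    on the upper half-plane, with boundary in $L\cap\{t\le0\}$.  Let
    $g$ be the metric with $\abs{\eta}_g^2=\omega(\eta,J\eta)$, and
    let $\ell(\rho)$ be the $g$--length of the restriction of $v$ to
    $\{\abs{\zeta}=\rho\}$.  The Cauchy--Schwarz inequality gives
    \begin{equation*}
      \int_0^\infty\ell(\rho)^2\,\frac{d\rho}{\rho}\le2\pi A \;,
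    \end{equation*}
    so $\ell(\rho_i)\to0$ for some sequence $\rho_i\to\infty$.  The
    form $\lambda$ is $g$--bounded on $\{t\le1\}$, because
    $\abs{\lambda}_g=e^{t/2}$ wherever $J=J_\alpha$.  Hence the
    integrals of $v^*\lambda$ over $\{\abs{\zeta}=\rho_i\}$ tend to
    zero.  If $v$ is a plane, Stokes' theorem gives the contradiction
    $A=0$.  If $v$ is a half-plane, it gives together with \eqref{eq:
      action}
    \begin{equation}\label{eq: bubble}
      A=\lim_{i\to\infty}\ \epsilon\int_{[-\rho_i,\rho_i]}v^*d\theta \;.
    \end{equation}
    The points $v(\pm\rho_i)$ lie in a compact part of $L$ and their
    distance tends to zero, so $A\in2\pi\epsilon\,\Z$.  Thus
    $A=2\pi\epsilon$, and the whole area of the $u_j$ concentrates at
    $z_\infty\in\S^1$.  This is absurd, since it implies
    \begin{equation*}
      0=\int_{\D^2}z\;u_j^*\omega\longrightarrow
      2\pi\epsilon\,z_\infty\ne0 \;. \qedhere
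    \end{equation*}
  \end{proof}

  From now on the disks no longer have to be holomorphic, so we can
  turn $\zeros$ into a manifold by perturbing the section.

  \begin{proposition}\label{prop: perturbation}
    There is a compact $n$--manifold $\moduli\subset\{u\in\maps \mid
    \tau(u)\le0\}$ with boundary $\{u_p \mid p\in\{0\}\times B\}$.
  \end{proposition}

  \begin{proof}
    The section $\sigma$ is transverse along $\zeros\cap\{\tau\ge-1\}$,
    and $\zeros\cap\{\tau\le-1\}$ is compact.  We can therefore choose
    finitely many smooth sections $\eta_1,\dotsc,\eta_m$ that vanish
    on $\{\tau\ge-1/2\}$ and span the cokernel of the linearization of
    $\sigma$ at every point of $\zeros$.  (Smooth cut-off functions
    exist, as the fourth power of the $W^{1,4}$--norm is a
    polynomial.)  Consider
    \begin{equation*}
      \widehat\zeros=\Bigl\{(u,y)\in\maps\times\R^m \Bigm|\,
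      \sigma(u)=\sum y_i\,\eta_i(u),\ \tau(u)\le0\Bigr\} \;.
    \end{equation*}
    Its part with $\tau>-1/2$ is $\{u_p \mid p\in(-1/2,0]\times
    B\}\times\R^m$.  Together with the implicit function theorem, this
    shows that $\widehat\zeros$ is, near $\zeros\times\{0\}$, a finite
    dimensional manifold with boundary $\{\tau=0\}$.  Let $O$ be a
    relatively compact open neighborhood of $\zeros\times\{0\}$ in
    this manifold.  The projection $y$ has no zero on the compact set
    $\overline O\setminus O$.  Hence the fiber of $y\colon O\to\R^m$
    over a sufficiently small regular value is a compact manifold with
    the stated boundary.  Discard its closed components.  The
    remaining ones have dimension $\dim B+1=n$.
  \end{proof}

  \textbf{Step 4. Conclusion.}  Let $W=\moduli\times\D^2$, a compact
  topological $(n+2)$--manifold, and let $\ev\colon W\to M$ send
  $(u,z)$ to the $M$--component of $u(z)$.  We have
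  \begin{equation*}
    \partial W=(\moduli\times\S^1)\cup(\partial\moduli\times\D^2) \;.
  \end{equation*}
  The first piece is mapped into the projection of $L\cap\{t\le0\}$,
  which is $\{f\ge\epsilon\}\subset N$.  The second piece consists of
  the standard disks at level $t=0$.  These lie in $\{0\}\times N$,
  and $\ev$ maps this piece homeomorphically onto the tube
  $\{\abs{w}\le r\}$ around $B$.

  So $\ev$ restricts to a map $\partial W\to N$ that is a
  homeomorphism over a neighborhood of $B\ne\emptyset$.  The image of
  $[\partial W]$ in $H_{n+1}(N,\Z_2)$ is then non-zero, as it
  restricts to the generator of $H_{n+1}(N,N\setminus\{x\};\Z_2)$ for
  $x\in B$.  Since $N$ is connected, this forces $\partial
  N=\emptyset$, and the image is $[N]$.  Finally $[\partial W]$
  vanishes in $W$, so that $[N]=0$ in $H_{n+1}(M,\Z_2)$.
\end{proof}

We now turn to the covered open books of \cite{NR}.

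\begin{definition}
  A \textbf{Legendrian $k$--fold covered open book} on $N$, with or
  without boundary, is defined as above, except that the condition on
  the neighborhood of $B$ is moved to the universal cover
  $\pi\colon\widetilde N\to N$.  We ask that
  $\theta\circ\pi=\widetilde\theta^{\,k}$ for a map
  $\widetilde\theta\colon\widetilde N\setminus\pi^{-1}(B)\to\S^1$ that
  is the angular coordinate on a tubular neighborhood
  $\pi^{-1}(B)\times\C$.

  We call $N$ \textbf{strongly nucleation free} if $k$ divides the
  degree of $\theta$ on every loop in $N\setminus B$ that is
  contractible in $M$.
\end{definition}

\begin{remark}\label{rmk: nucleation}
  In \cite{NR}, $N$ is called \emph{nucleation free} if all loops of
  degree $\pm1$ have order at least $k$ in $\pi_1(M)$.  What the proof
  there uses is the strong condition, which is asserted in the remark
  following that definition.  The strong condition clearly implies the
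  other one.  The converse holds if $k=1$ or $k$ is prime: on each
  component of $N$, the degrees of the loops that are contractible in
  $M$ form a subgroup of $\Z$, and this subgroup contains the degree
  $k$ of a meridian of $B$.  For composite $k$ and the weaker
  condition, part~(i) of the next theorem can fail
  (Example~\ref{expl: counterexample}), and we make no claim about
  part~(ii).
\end{remark}

\begin{theorem}\label{thm: covered}
  Both parts of Theorem~\ref{thm: proper} remain true for Legendrian
  covered open books that are strongly nucleation free.
\end{theorem}

\begin{proof}
  We repeat the proof with disks of degree $k$, which have area $2\pi
  k\epsilon$.  There are three changes.

  \emph{The chart at the binding.}  The computation of Step~1, done in
  $\widetilde N$, shows that $w=\sqrt{2kF}\,\widetilde\theta$ is a
  smooth coordinate transverse to the binding, and again $dF\wedge
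  d\theta=\omega_0$.  On $\R\times N$ it is defined up to a $k$--th
  root of unity.  With $q$ the projection of any tubular neighborhood
  of $B$, the coordinates $(w,t,q)$ therefore take values in a flat
  complex line bundle over $\R\times B$ with structure group $\Z_k$.
  Accordingly $U$ becomes a flat disk bundle over $V$, on which
  $\abs{w}$, $\omega_0\oplus\ocan$ and $i\oplus J_Q$ are still
  defined.  The proof of Proposition~\ref{prop: small disks} shows as
  before that a disk whose boundary meets $\{\abs{t}\le1\}$ lies in a
  fiber of one of the projections $U\to V$.  At the binding, $w\circ
  u$ has degree one on $\S^1$, so it equals $r\phi$.  At $\partial N$
  it would have degree $k$, and hence a zero, which is impossible.

  \emph{The normalization.}  Write
  $\theta(u(e^{is}))=e^{i(ks+\psi(s))}$ with $\psi$ periodic.  In the
  definition of $\maps$, replace $\theta(u(1))=1$ by the condition
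  that the mean value of $\psi$ vanish in $\R/2\pi\Z$.  Rotating the
  domain by an angle $a$ adds $ka$ to this mean value.  So each
  standard disk has $k$ normalized parameterizations, all of them
  transverse zeros of $\sigma$.  They form one orbit of the group
  $\Z_k$ of rotations, which acts smoothly on $\maps$.  This action is
  free, since a disk invariant under a rotation of order $d>1$ would
  factor through a continuous disk of degree $k/d$.  As $\sigma$ is
  equivariant and $\tau$ is invariant, we can carry out
  Proposition~\ref{prop: perturbation} on the Banach manifold
  $\maps/\Z_k$.  In Step~4 we then take for $W$ the disk bundle
  $(\widetilde\moduli\times\D^2)/\Z_k$ over $\moduli$, where
  $\widetilde\moduli\subset\maps$ is the preimage of $\moduli$.

  \emph{The half-plane bubble.}  In \eqref{eq: bubble}, close up the
  path $v([-\rho_i,\rho_i])$ by a short path in $L$.  For large $i$,
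  this short path and the image of the half-circle of radius $\rho_i$
  lie in a common small ball.  The resulting loop is thus contractible
  in $\R\times M$, and $k$ divides its degree.  Hence $A\in2\pi
  k\epsilon\,\Z$, and once more the bubble takes the whole area.
\end{proof}

\section{Examples and applications}

The examples in \cite{NR} have $k=1$ or $k=2$, so by Remark~\ref{rmk:
  nucleation} they all fall under the theorems above.  We recall the
main one.

\begin{example}[\cite{NR}]
  In $\RP^{2n+1}=\S^{2n+1}/\pm1$ with its standard contact structure,
  let $N\cong\RP^{n+1}$ be the image of the unit sphere of
  $\C\times\R^n\subset\C^{n+1}$.  It carries a Legendrian $2$--fold
  covered open book with $\theta=z_0^2/\abs{z_0}^2$, where $z_0$ is
  the first coordinate, and $[N]\ne0$ modulo~$2$.  A loop in
  $N\setminus B$ that is contractible in $\RP^{2n+1}$ lifts to a loop
  in the sphere, so its degree is even.  Both properties survive a
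  connected sum performed away from $N$, as one sees by collapsing the
  new summand.  By Theorem~\ref{thm: covered}, every contact form on
  the contact connected sum of $\RP^{2n+1}$ with a closed contact
  manifold has a closed contractible Reeb orbit.
\end{example}

The last example, which is independent of the proofs above, explains
the word ``strongly'' in Theorem~\ref{thm: covered}.

\begin{example}\label{expl: counterexample}
  Let $X$ be a smooth member of a Lefschetz pencil of hyperplane
  sections of a projective abelian threefold, with its Fubini--Study
  form.  The hyperplane class $H$ vanishes on $\pi_2(X)$, because the
  threefold is aspherical.  An Euler characteristic count shows that
  the pencil has $4H^3>0$ critical points, and a vanishing cycle is a
  Lagrangian sphere $\Lambda\subset X$.  As $\Lambda\cdot\Lambda=-2$
  is not divisible by $4$, we have $[\Lambda]\ne0$ in $H_2(X,\Z_2)$.

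  Let $(M^5,\alpha)$ be the prequantization circle bundle over $X$
  whose Euler class is a large even multiple of $H$.  Its Reeb orbits
  are the fibers.  By the homotopy exact sequence they have infinite
  order in $\pi_1(M)$, so no closed Reeb orbit is contractible.  Over
  a Weinstein neighborhood $D\subset T^*\S^2$ of $\Lambda$ we can
  write $(M,\alpha)$ as $(D\times\R/2\pi\Z,\ \lcan+ds)$.  The disk
  bundle $D$ is as large as we like if the multiple of $H$ is large.
  Identify the complement of the zero section in $(T^*\S^2,\lcan)$
  with $(\C^2\setminus\{0\})/\pm1$, carrying the form
  $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and define
  \begin{equation*}
    N=\Bigl\{\bigl([z,e^{-is}x],\,s\bigr) \Bigm|\,
    z\in\C,\ x\in\R,\ \tfrac18\abs{z}^2+\tfrac12x^2=1\Bigr\}
    \cong\RP^2\times\S^1 \;.
  \end{equation*}
  With $\phi=\arg z$ we compute
  \begin{equation*}
    \restricted{\alpha}{TN}
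    =\tfrac12\abs{z}^2\,d\phi+\bigl(1-\tfrac12x^2\bigr)\,ds
    =\tfrac18\abs{z}^2\,d(4\phi+s) \;.
  \end{equation*}
  So $N$ carries a Legendrian $4$--fold covered open book with binding
  $\{z=0\}$, with $\theta=e^{i(4\phi+s)}$, and with
  $\widetilde\theta=e^{i(\phi+s/4)}$ on $\S^2\times\R$.

  Along a loop in $N\setminus B$, the angles $\phi$ and $s$ change by
  $\pi a$ and $2\pi b$ for some integers $a,b$.  The loop has degree
  $2a+b$ and is homotopic in $M$ to $b$ times the fiber.  If the
  degree is $\pm1$, then $b\ne0$ and the loop has infinite order.
  Thus $N$ is nucleation free in the sense of \cite{NR}.  It is not
  strongly so, as the loop with $(a,b)=(1,0)$ shows.

  Finally we check that $[N]\ne0$, using $\Z_2$--coefficients.  The
  slice $N\cap\{s=0\}$ is radially isotopic to a linear $\RP^2$ in the
  unit cotangent bundle $\RP^3$.  This bundle has even Euler number,
  so by the Gysin sequence the slice generates $H_2(D)=\Z_2$.  It
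  follows that $[N]=[\Lambda\times\S^1]$ in $H_3(D\times\S^1)=\Z_2$.
  The Euler class of $M$ is even as well, so the Gysin map $H_2(X)\to
  H_3(M)$ is injective.  It sends $[\Lambda]$ to
  $[\Lambda\times\S^1]$, and therefore $[N]\ne0$ in $H_3(M,\Z_2)$.
\end{example}

\end{document}
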